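\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, textheight=24cm, textwidth=15.5cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lcat}{\mathbf{L}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\Qop}{\mathcal{Q}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\Tf}{\mathcal{T}}
\newcommand{\Nin}{N_\infty}
\newcommand{\Ningl}{N_\infty^{\mathrm{Lie}}}
\newcommand{\Igl}{I_{\mathrm{Lie}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ho}{Ho}
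\DeclareMathOperator{\Bij}{Bij}

\title{Global $N_\infty$-operads from branching words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Barrero's theorem that the homotopy category of global $\Nin$-operads is equivalent to the poset of global transfer systems. To each global transfer system we associate an explicit operad, built from families of words in an alphabet determined by the transfer system. Its fixed points are computed by reading a word one letter at a time, and it provides an inverse to the classifying functor. The proof uses no model structures, no free operads, and no realization theorem for a single group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homotopy commutative multiplication on a space with a group action may or may not come with transfers between fixed points. The $\Nin$-operads of Blumberg and Hill \cite{BH} record which transfers are present. For a finite group $G$ they are classified by $G$-transfer systems, which are certain partial orders on the subgroups of $G$. The hard step in this classification is to realize every transfer system by an operad. It was carried out independently by Rubin \cite{Rubin}, by Bonventre and Pereira \cite{BP}, and by Guti\'errez and White \cite{GW}, the last of whom also treat compact Lie groups.

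In global homotopy theory \cite{Schwede} all compact Lie groups act at once. Barrero \cite{Barrero} introduced $\Nin$-operads and transfer systems in this setting and proved the following classification, which is Theorem~6.7 of his paper.

\begin{thmintro}[Theorem~\ref{thmmain}]
Taking admissible transfers defines an equivalence of categories
\[\Tf \colon \Ho(\Ningl) \longrightarrow \Igl\]
from the homotopy category of global $\Nin$-operads to the poset of global transfer systems.
\end{thmintro}

The original proof, which is the only one we know of, starts from the realization theorem of Guti\'errez and White for each orthogonal group $O(n)$. That theorem is proved by cofibrant replacement in a model category of operads. The resulting operads are made global by a cofree functor, whose effect on fixed points is computed using an equivariant cofibrancy theorem for spaces of linear isometries. One then takes an infinite product, which requires a fibrancy argument. Full faithfulness is proved separately, by an induction on zigzags.

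We replace these steps by one direct construction. As an example, consider the transfer from the trivial group to $C_2$. If $C_2$ acts on an inner product space $V$ by $-1$ and $v \in V$ is a unit vector, then acting on the pair $(v,-v)$ has the same effect as exchanging its entries. This is the symmetry of a binary operation that encodes the transfer. The pair is a fiber of the double covering of the projective space of $V$, and every other transfer has a similar finite covering. Given a global transfer system $T$, we take as an alphabet the disjoint union of the coverings allowed by $T$. We consider $n$-tuples of words in which any two words first differ at two letters of the same fiber. These tuples form an operad under concatenation.

If such a tuple is equivariant, then the stabilizers of the successive prefixes of one of its words form a chain of transfers in $T$. By transitivity the operad has no unwanted fixed points. This is Proposition~\ref{propfixed}, the heart of the proof. Passing to step functions makes all non-empty fixed point spaces contractible. Finally, the construction is functorial in $T$, so that a single natural zigzag shows that it is inverse to $\Tf$.

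Several ingredients come from earlier work. The plan of first finding an operad with the right non-empty fixed points and then making them contractible is Rubin's \cite{Rubin}, and his realizations for finite groups are also functorial. He uses free operads, and our tuples of words can be viewed as labeled trees, listed by their paths from the root to the leaves. The passage from a monoid with a notion of disjoint elements to an operad is Szczesny's construction for \emph{intersection monoids} \cite{Szczesny}, see also \cite{CCMOOSV}. He realizes the transfer systems of a finite group inside coinduced operads, such as that of his dyadic Barratt--Eccles operad, and controls the fixed points with an auxiliary operad in posets. What is new here is to put the transfer system into the alphabet, which makes the fixed point computation a few lines long and handles all compact Lie groups together. The space of step functions is due to Hartman and Mycielski \cite{HM}, and the final zigzag is May's product trick \cite{May}. Section~\ref{sectransfer} condenses arguments from \cite[Section~4]{BH} and \cite[Sections~3 and~5]{Barrero}, and it is included with full proofs. We take only definitions from \cite{Barrero}.

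\section{Background on global \texorpdfstring{$\Nin$}{N-infinity}-operads}

Throughout, groups are compact Lie groups, subgroups are closed, homomorphisms and actions are continuous, and representations are finite-dimensional and orthogonal. We write $G_a$ for the stabilizer of a point $a$. We use two standard facts from representation theory \cite[III, Theorems~4.1 and~4.5]{BtD}: every group has a faithful representation, and every representation of a subgroup $H \leqslant G$ embeds into the restriction of a $G$-representation.

Let $\Lcat$ be the topological category of finite-dimensional real inner product spaces and linear isometric embeddings. An \emph{orthogonal space} is a continuous functor from $\Lcat$ to compactly generated weak Hausdorff spaces. Orthogonal spaces form a symmetric monoidal category $(\Spc, \boxtimes)$ under Day convolution \cite[Section~1.3]{Schwede}.

As is customary, we index an operad $\Op$ in $(\Spc,\boxtimes)$ on all finite sets, by putting $\Op_A = \Bij(\{1,\dots,n\},A) \times_{\Sigma_n} \Op_n$ when $A$ has $n$ elements. For a map $p \colon B \to A$ of finite sets with fibers $B_a$, operadic composition is then given by maps
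\begin{equation}
\label{eqcomp}
\gamma \colon \Op_A(V) \times \prod_{a \in A} \Op_{B_a}(V_a) \longrightarrow \Op_B\Big(V \oplus \bigoplus_{a \in A} V_a\Big).
\end{equation}
The equivariance axiom of an operad makes these maps natural for isomorphisms of the data $(p, V, (V_a)_{a \in A})$. Any continuous functor from $\Lcat$ to operads in spaces defines an operad in $(\Spc,\boxtimes)$, through the symmetric monoidal transformation $X \boxtimes Y \to X \times Y$. Concretely, \eqref{eqcomp} pushes all inputs forward to the direct sum and composes them there.

If $A$ is a finite $H$-set and $V$ is an $H$-representation, then $H$ acts diagonally on $\Op_A(V)$. We call $A$ \emph{admissible} for $\Op$ if $\Op_A(V)^H \neq \emptyset$ for some $V$. A \emph{graph subgroup} $\Gamma \leqslant G \times \Sigma_n$ is the graph of a homomorphism $H \to \Sigma_n$ with $H \leqslant G$. This homomorphism makes $A = \{1,\dots,n\}$ an $H$-set, and
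\[\Op_n(V)^\Gamma = \Op_A(V)^H\]
for every $G$-representation $V$. We call $\Gamma$ \emph{admissible} if this space is non-empty for some $G$-representation $V$. By the second fact above, $\Gamma$ is admissible if and only if $A$ is.

In what follows, \emph{enlarging $V$} means pushing forward along an embedding $V \to W$ of $G$-representations.

\begin{defi}[{\cite[Definitions~3.5, 3.9 and~4.1]{Barrero}}]
An operad $\Op$ in $(\Spc,\boxtimes)$ is a \emph{global $\Nin$-operad} if no $\Op_n$ is the empty orthogonal space and the following holds. For every group $G$, admissible graph subgroup $\Gamma \leqslant G \times \Sigma_n$, $G$-representation $V$ and $l \geqslant 0$, every map $\partial D^l \to \Op_n(V)^\Gamma$ extends over $D^l$ after enlarging $V$.

A morphism $f \colon \Op \to \Pop$ is an \emph{equivalence} if the following holds for every $G$, graph subgroup $\Gamma \leqslant G \times \Sigma_n$, $G$-representation $V$ and $l \geqslant 0$. Given $\alpha \colon \partial D^l \to \Op_n(V)^\Gamma$ and $\beta \colon D^l \to \Pop_n(V)^\Gamma$ with $f\alpha = \beta|_{\partial D^l}$, after enlarging $V$ there is an extension $\lambda \colon D^l \to \Op_n(V)^\Gamma$ of $\alpha$ such that $f\lambda$ is homotopic to $\beta$ relative to $\partial D^l$.

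We write $\Ningl$ for the category of global $\Nin$-operads and $\Ho(\Ningl)$ for its localization at the equivalences.
\end{defi}

\begin{defi}[{\cite[Definition~4.3]{Barrero}}]
A \emph{global transfer system} $T$ is a partial order $\leqslant_T$ on the class of compact Lie groups such that:
\begin{enumerate}[i)]
    \item if $K \leqslant_T H$, then $K$ is a subgroup of finite index in $H$;
    \item if $K \leqslant_T H$ and $\theta \colon G \to H$ is a homomorphism, then $\theta^{-1}(K) \leqslant_T G$.
\end{enumerate}
We write $\Igl$ for the poset of global transfer systems under inclusion.
\end{defi}

We say that a finite $H$-set $A$ is \emph{$T$-admissible} if $H_a \leqslant_T H$ for all $a \in A$. By ii), the restriction of a $T$-admissible set along any homomorphism is $T$-admissible. By ii) for inner automorphisms, $H/K$ is $T$-admissible if and only if $K \leqslant_T H$. In particular $T$ is determined by its admissible sets.

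\section{The global transfer system of an operad}
\label{sectransfer}

In this section we construct the functor $\Tf$ and check that it detects equivalences. Let $\Op$ be a global $\Nin$-operad. For a subgroup $K$ of finite index in $H$, write $K \leqslant_{T_\Op} H$ if $H/K$ is admissible for $\Op$. The operad structure enters only through the following lemma.

\begin{lemm}
\label{lemmcomp}
Let $p \colon B \to A$ be a map of finite $G$-sets. Assume that $A$ is admissible for $\Op$, and that each orbit of $A$ contains a point $a$ for which the $G_a$-set $B_a$ is admissible. Then $B$ is admissible.
\end{lemm}
\begin{proof}
Choose a point $x \in \Op_A(V)^G$. For one such $a$ in each orbit, choose a $G_a$-representation $V_a$ and a point $x_a \in \Op_{B_a}(V_a)^{G_a}$. The spaces $G \times_{G_a} V_a$ form a $G$-vector bundle over $A$, which defines $V_a$ for all $a \in A$ and makes $\bigoplus_{a \in A} V_a$ a $G$-representation. Put $x_{ga} = g x_a \in \Op_{B_{ga}}(V_{ga})$, which is well defined because $G_a$ fixes $x_a$. Then $G$ acts on the data $(p, V, (V_a))$ and fixes the point $(x,(x_a))$ in the source of \eqref{eqcomp}. By naturality it fixes the image of this point under $\gamma$.
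\end{proof}

\begin{prop}
\label{proptransfer}
The relation $T_\Op$ is a global transfer system, and the admissible sets of $\Op$ are exactly the $T_\Op$-admissible sets.
\end{prop}
\begin{proof}
Finite sets with trivial action are admissible, as one sees by giving the trivial action to some $V$ with $\Op_n(V) \neq \emptyset$. In particular $T_\Op$ is reflexive, and it is antisymmetric because it refines inclusion. Lemma~\ref{lemmcomp} for the projection $G/K \to G/H$ shows that it is transitive.

The fibers of an inclusion have at most one point, so by Lemma~\ref{lemmcomp} every $G$-subset of an admissible $G$-set is admissible. Conversely, if all orbits of $A$ are admissible, then so is $A$, by the same lemma for $A \to A/G$. Thus $A$ is admissible if and only if $G_a \leqslant_{T_\Op} G$ for all $a \in A$.

Finally, let $K \leqslant_{T_\Op} H$ and let $\theta \colon G \to H$ be a homomorphism. An $H$-fixed point of $\Op_{H/K}(V)$ is also fixed by $G$ acting through $\theta$, so $\theta^\ast(H/K)$ is admissible. The stabilizer of $eK$ in it is $\theta^{-1}(K)$, hence $\theta^{-1}(K) \leqslant_{T_\Op} G$.
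\end{proof}

\begin{prop}
\label{propequiv}
Let $\Op$ and $\Pop$ be global $\Nin$-operads.
\begin{enumerate}[i)]
    \item If $f \colon \Op \to \Pop$ is a morphism, then $T_\Op \subset T_\Pop$, with equality if and only if $f$ is an equivalence.
    \item The levelwise product $\Op \times \Pop$ is a global $\Nin$-operad, and $T_{\Op \times \Pop} = T_\Op \cap T_\Pop$.
\end{enumerate}
\end{prop}
\begin{proof}
i) The inclusion holds because $f$ preserves fixed points. If $f$ is an equivalence, the case $l = 0$ of the definition gives the other inclusion. Now assume that $T_\Op = T_\Pop$, and let $\alpha$ and $\beta$ be given. The existence of $\beta$ shows that $\Gamma$ is admissible for $\Pop$, and so for $\Op$ by Proposition~\ref{proptransfer}. Hence $\alpha$ has an extension $\lambda$ after enlarging $V$. The maps $f\lambda$ and $\beta$ agree on $\partial D^l$, so together with the constant homotopy there they define a map from the sphere $\partial(D^l \times [0,1])$ to $\Pop_n(V)^\Gamma$. After enlarging $V$ again this map extends to the required homotopy.

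ii) If $\Op_A(V)^H$ and $\Pop_A(V')^H$ are non-empty, then both $\Op_A$ and $\Pop_A$ have $H$-fixed points at $V \oplus V'$. So a set is admissible for the product if and only if it is admissible for both factors. Taking $H$ trivial shows that each $\Op_n \times \Pop_n$ is non-empty. To extend a map from $\partial D^l$ to the fixed points of the product, extend its two coordinates one after the other, enlarging $V$ each time.
\end{proof}

Thus $\Op \mapsto T_\Op$ is a functor that sends equivalences to identities, and it induces $\Tf \colon \Ho(\Ningl) \to \Igl$.

\section{Constructing an inverse functor}

Fix a global transfer system $T$. We first define an alphabet, then an operad of words with the correct non-empty fixed points, and then we make these fixed points contractible. All spaces in the construction are metrizable, so they are compactly generated Hausdorff spaces and their finite products carry the usual topology.

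\begin{constr}[The alphabet]
Consider all triples $(m,H,F)$, where $m \geqslant 0$, $H$ is a subgroup of $O(m)$, and $F$ is a $T$-admissible $H$-set whose underlying set is $\{1,\dots,k\}$ for some $k \geqslant 0$. Taking disjoint unions over the set of these triples, we obtain a morphism of orthogonal spaces $\pi \colon Y \to Z$ given by the projections
\[Y(V) = \coprod_{(m,H,F)} \Lcat(\RR^m,V) \times_H F \longrightarrow \coprod_{(m,H,F)} \Lcat(\RR^m,V)/H = Z(V).\]
Since $H$ acts freely on $\Lcat(\RR^m,V)$, these spaces are disjoint unions of compact manifolds, and $x \mapsto [\varphi,x]$ is a bijection from $F$ to the fiber over $\varphi H$. In particular, the structure maps of $Y$ restrict to bijections between fibers of $\pi$.
\end{constr}

\begin{lemm}
\label{lemmfiber}
Let $V$ be a $G$-representation. The fiber of $\pi$ over a $G$-fixed point of $Z(V)$ is a $T$-admissible $G$-set. If $V$ is faithful, every $T$-admissible $G$-set is isomorphic to such a fiber.
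\end{lemm}
\begin{proof}
Assume that $G$ fixes the point $\varphi H$ in the summand $(m,H,F)$. Then the equation $g\varphi = \varphi\,\theta(g)$ defines a continuous homomorphism $\theta \colon G \to H$. We have $g[\varphi,x] = [\varphi,\theta(g)x]$, so the fiber is $\theta^\ast F$, which is $T$-admissible.

If $V$ is faithful, an isometric isomorphism $\varphi \colon \RR^m \to V$ identifies $G$ with a subgroup $H \leqslant O(m)$, and a given $T$-admissible $G$-set $A$ with a $T$-admissible $H$-set $F$, whose elements we number. The point $\varphi H$ in the summand $(m,H,F)$ is then $G$-fixed, with fiber isomorphic to $A$.
\end{proof}

\begin{constr}[The operad of words]
\label{constrwords}
Let $Y(V)^\ast = \coprod_{r \geqslant 0} Y(V)^r$ be the topological monoid of words with letters in $Y(V)$. We say that two words \emph{branch} if they can be written as
\[u\,y\,v \quad \text{and} \quad u\,y'\,v',\]
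where $u$, $v$, $v'$ are words and $y \neq y'$ are letters with $\pi(y) = \pi(y')$. For a finite set $A$, define the subspace
\[\Qop_A(V) = \{\, (w_a)_{a \in A} \in (Y(V)^\ast)^A \mid w_a \text{ and } w_{a'} \text{ branch whenever } a \neq a' \,\}.\]
Given a map $p \colon B \to A$, we compose $(w_a)_{a \in A} \in \Qop_A(V)$ with elements $(u_b)_{b \in B_a} \in \Qop_{B_a}(V)$ by concatenation, forming the family
\[(w_{p(b)}\, u_b)_{b \in B}.\]
This family lies in $\Qop_B(V)$. Indeed, let $b \neq b'$. If $p(b) \neq p(b')$, then the prefixes $w_{p(b)}$ and $w_{p(b')}$ already branch. Otherwise the two prefixes are equal, and $u_b$ and $u_{b'}$ branch.

Composition is associative and natural for bijections, and the empty word is a unit, so $\Qop(V)$ is an operad in spaces. The structure maps of $Y$, applied letter by letter, preserve concatenation and branching. Hence $\Qop$ is a continuous functor from $\Lcat$ to operads in spaces.
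\end{constr}

\begin{prop}
\label{propfixed}
Let $V$ be a $G$-representation and let $A$ be a finite $G$-set. If $\Qop_A(V)^G \neq \emptyset$, then $A$ is $T$-admissible. The converse holds if $V$ is faithful.
\end{prop}
\begin{proof}
A fixed point is a family of pairwise branching words with $w_{ga} = g w_a$ for all $g$ and $a$. Fix $a \in A$, write $w_a = y_1 \cdots y_r$, and let $G_i$ be the stabilizer of the prefix $y_1 \cdots y_i$. Branching words are distinct, so
\[G_a = G_r \leqslant \dots \leqslant G_1 \leqslant G_0 = G.\]
Let $g \in G_{i-1}$. The words $w_a$ and $g w_a = w_{ga}$ agree before position $i$, and they are either equal or they branch. So if $gy_i \neq y_i$, they branch at position $i$. In any case $\pi(gy_i) = \pi(y_i)$, which means that $G_{i-1}$ fixes $\pi(y_i)$. By Lemma~\ref{lemmfiber} the fiber over this point is a $T$-admissible $G_{i-1}$-set. The stabilizer of $y_i$ in it is $G_i$, so $G_i \leqslant_T G_{i-1}$. Transitivity gives $G_a \leqslant_T G$.

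Conversely, if $V$ is faithful and $A$ is $T$-admissible, Lemma~\ref{lemmfiber} identifies $A$ equivariantly with a fiber of $\pi$. The points of this fiber, regarded as words of length one, form a $G$-fixed point of $\Qop_A(V)$.
\end{proof}

For a metrizable space $X$, let $SX$ be the set of \emph{step functions} $s \colon [0,1) \to X$, that is, of functions that are constant on the pieces of some partition of $[0,1)$ into finitely many intervals $[t,t')$. We choose a bounded metric $d$ on $X$ and give $SX$ the metric $d(s,s') = \int_0^1 d(s(t),s'(t))\,dt$.

\begin{lemm}
\label{lemmstep}
The topology of $SX$ does not depend on $d$, and $S$ is an endofunctor of metrizable spaces that preserves finite products and subspaces. The space $SX$ is empty if $X$ is empty, and contractible otherwise.
\end{lemm}
\begin{proof}
Since $d$ is bounded and $s$ takes finitely many values, a sequence $(s_k)$ converges to $s$ if and only if for each $x \in X$ and each neighborhood $U$ of $x$ the measure of $\{t \mid s(t) = x,\ s_k(t) \notin U\}$ tends to $0$. This condition does not involve $d$, and it is preserved by continuous maps. For products use the sum of the metrics, and for subspaces use the restricted metric.

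Clearly $S\emptyset = \emptyset$. Given $x_0 \in X$ and $r \in [0,1]$, let $h_r(s)$ be equal to $x_0$ on $[0,r)$ and to $s$ on $[r,1)$. If $d \leqslant 1$, then $d(h_r(s),h_{r'}(s')) \leqslant |r-r'| + d(s,s')$. So $h$ is a homotopy from the identity to a constant map.
\end{proof}

\begin{prop}
\label{proprealize}
The spaces $\Rop(T)_A(V) = S(\Qop_A(V))$ form a global $\Nin$-operad $\Rop(T)$ with $T_{\Rop(T)} = T$. This defines a functor $\Rop \colon \Igl \to \Ningl$.
\end{prop}
\begin{proof}
Since $S$ preserves finite products, $V \mapsto S\Qop(V)$ is a functor from $\Lcat$ to operads in spaces. It is continuous, because its action maps are the composites
\[\Lcat(V,W) \times S(\Qop_A(V)) \longrightarrow S(\Lcat(V,W) \times \Qop_A(V)) \longrightarrow S(\Qop_A(W)),\]
where the first map regards an embedding as a constant step function. So $\Rop(T)$ is an operad in $(\Spc,\boxtimes)$.

A step function is fixed by a group if and only if all its values are, so
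\[\Rop(T)_A(V)^H = S(\Qop_A(V)^H).\]
By Lemma~\ref{lemmstep} and Proposition~\ref{propfixed}, each of these spaces is empty or contractible, and the admissible sets of $\Rop(T)$ are exactly the $T$-admissible sets. Sets with trivial action are $T$-admissible, so each $\Rop(T)_n$ is non-empty. If $\Gamma \leqslant G \times \Sigma_n$ is admissible, choose a $G$-representation $V'$ with $\Rop(T)_n(V')^\Gamma \neq \emptyset$. For every $G$-representation $V$ the space $\Rop(T)_n(V \oplus V')^\Gamma$ is then non-empty, hence contractible, and this gives the required extensions. Thus $\Rop(T)$ is a global $\Nin$-operad with transfer system $T$.

If $T \subset T'$, then the covering $\pi$ for $T$ is a union of summands of the covering for $T'$. So $\Rop(T)$ is a suboperad of $\Rop(T')$, and these inclusions make $\Rop$ a functor.
\end{proof}

\begin{thm}
\label{thmmain}
The functor $\Tf \colon \Ho(\Ningl) \to \Igl$ is an equivalence of categories. An inverse is $q\Rop$, where $q \colon \Ningl \to \Ho(\Ningl)$ is the localization functor.
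\end{thm}
\begin{proof}
By Proposition~\ref{proprealize} we have $\Tf \circ q\Rop = \id$. For a global $\Nin$-operad $\Op$, consider the projections
\begin{equation}
\label{eqzigzag}
\Op \longleftarrow \Op \times \Rop(T_\Op) \longrightarrow \Rop(T_\Op).
\end{equation}
By Propositions~\ref{proprealize} and~\ref{propequiv}, all three terms are global $\Nin$-operads with transfer system $T_\Op$, and both projections are equivalences. They are natural in $\Op$ because $\Rop$ is a functor, so they give a natural isomorphism $q \cong q\Rop \circ \Tf \circ q$. Every morphism of $\Ho(\Ningl)$ is a composite of morphisms $q(f)$ and inverses of such morphisms. Hence the same components form a natural isomorphism $\id \cong q\Rop \circ \Tf$.
\end{proof}

We close with two by-products of the proof.

\begin{rem}
The argument also applies when $q$ is the $\infty$-categorical localization of $\Ningl$ at the equivalences. Precomposition with $q$ is fully faithful on functor categories, so \eqref{eqzigzag} again gives $\id \simeq q\Rop \circ \Tf$. This localization is therefore equivalent to the poset $\Igl$ as well, and its mapping spaces are empty or contractible.
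\end{rem}

\begin{rem}
Let $T$ be a transfer system for a single compact Lie group $G$, so that closure is required only under conjugation and restriction to subgroups. Take as the alphabet the covering $\coprod G \times_H F \to \coprod G/H$, indexed by the subgroups $H \leqslant G$ and the $T$-admissible $H$-sets $F$ of the form $\{1,\dots,k\}$. For $K \leqslant G$, the fibers over $K$-fixed points are, up to isomorphism, exactly the $T$-admissible $K$-sets. This is all that the proof of Proposition~\ref{propfixed} needs. So Construction~\ref{constrwords} followed by $S$ gives a $\Sigma$-free operad in $G$-spaces whose fixed points under a graph subgroup are contractible if the corresponding set is $T$-admissible, and empty otherwise. This recovers the realization of transfer systems for one group.
\end{rem}

\begin{thebibliography}{CCM+25}

\bibitem[Bar23]{Barrero}
M.~Barrero, \emph{Global $N_\infty$-operads}, Bull. Lond. Math. Soc. \textbf{55} (2023), no.~3, 1275--1301. arXiv:2204.01816.

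\bibitem[BH15]{BH}
A.~J. Blumberg and M.~A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem[BP21]{BP}
P.~Bonventre and L.~A. Pereira, \emph{Genuine equivariant operads}, Adv. Math. \textbf{381} (2021), Paper No. 107502.

\bibitem[BtD85]{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[CCM+25]{CCMOOSV}
D.~Chan, M.~Cho, D.~Mehrle, P.~S. Ocal, A.~M. Osorno, B.~Szczesny and P.~Verdugo, \emph{Realizing compatible pairs of transfer systems by combinatorial $N_\infty$-operads}, arXiv:2510.26047 (2025).

\bibitem[GW18]{GW}
J.~J. Guti\'errez and D.~White, \emph{Encoding equivariant commutativity via operads}, Algebr. Geom. Topol. \textbf{18} (2018), no.~5, 2919--2962.

\bibitem[HM58]{HM}
S.~Hartman and J.~Mycielski, \emph{On the imbedding of topological groups into connected topological groups}, Colloq. Math. \textbf{5} (1958), 167--169.

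\bibitem[May72]{May}
J.~P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Mathematics 271, Springer, 1972.

\bibitem[Rub21]{Rubin}
J.~Rubin, \emph{Combinatorial $N_\infty$ operads}, Algebr. Geom. Topol. \textbf{21} (2021), no.~7, 3513--3568.

\bibitem[Sch18]{Schwede}
S.~Schwede, \emph{Global homotopy theory}, New Mathematical Monographs 34, Cambridge University Press, 2018.

\bibitem[Szc25]{Szczesny}
B.~Szczesny, \emph{Realizing transfer systems as suboperads of coinduced operads}, arXiv:2507.00251 (2025).

\end{thebibliography}

\end{document}
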